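\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Optimal $4$-Dimensional Metrics\\ and Dehn Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of LeBrun and Maskit that $k\bCP$
carries scalar-flat anti-self-dual metrics for every $k\geq 5$. An explicit
Dehn filling and a test function take the place of their theory of limit
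sets. The ALE spaces we use are all Ricci-flat, so the vanishing theorem
needed for them is a Bochner argument.
\end{abstract}

\section{Introduction}

How little curvature can a compact $4$-manifold $M$ have? In the spirit of
Berger \cite{berger}, a metric on $M$ is called \emph{optimal} if it
minimizes the $L^2$ norm of the curvature tensor $\mathcal R$. When $M$ is
oriented, the Gauss--Bonnet and signature theorems give
$$
\int_M|\mathcal R|^2d\mu=-8\pi^2(\chi+3\tau)(M)
+\int_M\Big(\frac{s^2}{12}+4|W_+|^2\Big)d\mu ,
$$
where $s$ is the scalar curvature and $W_+$ the self-dual Weyl curvature.
Metrics of the following kind are therefore optimal \cite{laf}.

\begin{defn}
A metric is \emph{anti-self-dual} (ASD) if $W_+\equiv0$. It is
\emph{scalar-flat anti-self-dual} if, in addition, $s\equiv0$.
\end{defn}

\subsection{The Main Result}

Our subject is the following theorem of LeBrun and Maskit \cite{LM}.

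\begin{main}\label{A}
Scalar-flat anti-self-dual metrics, and hence optimal metrics, exist on each
of the following smooth oriented manifolds:
\begin{itemize}
\item $k\bCP$, for every $k\geq5$;
\item $\CP_2\#k\bCP$, for every $k\geq10$;
\item $K3$.
\end{itemize}
\end{main}

Up to homeomorphism, no other compact simply connected $4$-manifold carries a
scalar-flat ASD metric \cite{L04}. The last two items predate \cite{LM}, and
we quote them just as that paper does. Yau \cite{yau} produced Ricci-flat
K\"ahler metrics on $K3$. Rollin and Singer \cite[Theorem A]{RS} produced
scalar-flat K\"ahler metrics on a ten-point blow-up of $\CP_2$ and on all its
further blow-ups. Such metrics are automatically ASD.

The first item was proved for $k\geq6$ by LeBrun \cite{L04}. The case $k=5$
is the contribution of \cite{LM}, where the first item is deduced from the
following statement. We will prove it for all $k\geq5$ at once.

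\begin{main}\label{B}
If $k\geq5$, there is a smooth path of ASD metrics on $k\bCP$ which begins in
a conformal class containing a metric with $s>0$, and ends in one containing
a metric with $s<0$.
\end{main}

\subsection{Plan of the Proof}

We retain the outline of \cite{L04,LM}: find a path of conformally flat
orbifolds along which the scalar curvature changes sign, and remove the
singular points by gluing. (See Kim \cite{kim} for an earlier change of sign
among self-dual metrics.) Each of the three main steps is done differently.

\medskip\noindent\emph{The orbifolds.}
LeBrun and Maskit find a totally degenerate group on the boundary of a
deformation space of Kleinian groups. They then pass to scalar curvature
through theorems of Bishop--Jones, Schoen--Yau and Nayatani on the dimension
of limit sets. We instead fill in the cusp of a quotient of
$\mathcal H^2\times S^2$ with part of a Hopf manifold, and read off both signs
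from the harmonic function $1/r$ on $\RR\times\RR^3$. We never need to know
that the deformed holonomy group is discrete. The construction is modelled
on Thurston's Dehn surgery \cite{thurston}. It is suggested by the jump in the
dimension of limit sets when a geometric limit acquires a rank-two cusp; see
McMullen \cite{mcm}. Twisted quotients of $\mathcal H^2\times S^2$ with
isolated singularities were used in \cite{RS}.

\medskip\noindent\emph{The caps.}
For $k=5$, the orbifold of \cite{LM} is $(S^4/\ZZ_2)\#(S^4/\ZZ_3)$. One of its
singularities is resolved by a K\"ahler metric which is not Ricci-flat, and
the vanishing theorem proved there uses twistor spaces and the deformation
theory of rational curves. We use $(S^4/\ZZ_2)\#(S^4/\ZZ_4)$. This also
yields $5\bCP$, provided that one singular point is replaced by a free
quotient of the Eguchi--Hanson space. All four caps are then Ricci-flat. The
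underlying decomposition of $3\bCP$ is the smallest case of a construction of
Lock and Viaclovsky \cite{LV}.

\medskip\noindent\emph{The gluing.}
We use long cylindrical necks, as do Floer \cite{floer} and Kovalev--Singer
\cite{KS}. The case we need requires no weighted spaces, and we prove it in
full. The same compactness argument shows that positive scalar curvature
survives the gluing (compare \cite{joyscal}). This replaces the appeal in
\cite{LM} to degenerations of explicit metrics and to the Penrose transform.

\medskip
Besides standard elliptic theory and handle calculus, the proof of
Theorem~\ref{B} quotes two results, both of which are also quoted in
\cite{LM}. They are the existence of the Eguchi--Hanson and Gibbons--Hawking
metrics (\S\ref{ale}), and a vanishing theorem of Eastwood and Singer for
conformally flat metrics (\S\ref{vanish}).

\subsection{Conventions}\label{conv}

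We write $\Delta=\nabla^*\nabla$. The metric $u^2g$ has scalar curvature
$u^{-3}(6\Delta+s)u$, and the form
$$
\mathcal E_g(u)=\int\big(6|\nabla u|^2+su^2\big)\,d\mu_g
$$
satisfies $\mathcal E_{v^2g}(u)=\mathcal E_g(uv)$. On a compact connected
manifold or orbifold, the lowest eigenvalue of $6\Delta+s$ depends
continuously on $g$ and has a positive eigenfunction $u$. The scalar curvature
of $u^2g$ has the sign of this eigenvalue everywhere. That sign depends only
on the conformal class, and is called its \emph{type}. The type is negative
exactly when $\mathcal E_g$ takes a negative value.

\section{A Path of Conformally Flat Orbifolds}

\subsection{Deforming a Triangle Group}

Write a quaternion as $x=z+wj$ with $z,w\in\CC$, and put
$$r=|\Im x|=\sqrt{(\Im z)^2+|w|^2}.$$
The group $GL(2,\CC)$ acts conformally on $S^4=\HH\cup\{\infty\}$ by
$x\mapsto(\alpha x+\beta)(\gamma x+\delta)^{-1}$. With the metric
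$$h_0=r^{-2}|dx|^2,$$
the set $\HH-\RR$ is the scalar-flat product $\mathcal H^2\times S^2$ of the
hyperbolic plane and the unit sphere. Here $SL(2,\RR)$ acts on the first
factor as usual. The scalar matrix $e^{i\theta}$ acts by
$(z,w)\mapsto(z,e^{2i\theta}w)$, and so rotates the second factor.

Let $G=\langle a,c\mid a^2=(ac)^4=1\rangle\cong\ZZ_2*\ZZ_4$. For small
$\lambda\in\CC$, set $\sigma=\sinh(\lambda/2)/(\lambda/2)$ and
$$
\Xi_\lambda=\begin{pmatrix}\lambda/2&1\\0&-\lambda/2\end{pmatrix},\qquad
\rho_\lambda(c)=e^{-i\pi/4}\exp\Xi_\lambda,\qquad
\rho_\lambda(a)=\frac{i}{\sqrt2}
\begin{pmatrix}0&-\sigma\\2/\sigma&0\end{pmatrix}.
$$
The upper right entry of $\exp\Xi_\lambda$ is $\sigma$, so
$\rho_\lambda(a)\rho_\lambda(c)$ has trace $1+i$ and determinant $i$. Its
eigenvalues are thus $1,i$, while those of $\rho_\lambda(a)$ are $1,-1$.
Hence $\rho_\lambda:G\to GL(2,\CC)$ is a representation.

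Let $G$ act on $\mathcal H^2\times S^2$ through $\rho_0$. Then
$$c(z,w)=(z+1,-iw).$$
On $\mathcal H^2$ we get the $(2,4,\infty)$ triangle group, generated by
$\zeta\mapsto\zeta+1$ and $\zeta\mapsto-1/(2\zeta)$, with fundamental domain
$\{|\Re\zeta|\leq\frac12,\ |\zeta|^2\geq\frac12\}$. The elements $a$ and $ac$
rotate $S^2$ through $\pi$ and $\pi/2$. So $(\mathcal H^2\times S^2)/G$ has
four isolated singular points, and an embedded cusp
$\{r>1\}/\langle c\rangle$. Let $K$ be the compact orbifold obtained by
deleting the part $r>4$ of this cusp, and let $\tilde K\subset\HH$ be its
preimage. We call $\{2\leq r\leq4\}/\langle c\rangle\subset K$ the
\emph{collar}.

We will develop the collar by the map
\begin{equation}\label{E}
E_\lambda(z,w)=\exp(z\,\Xi_\lambda)\cdot(wj)
=\Big(\frac{e^{\lambda z}-1}{\lambda},\ |e^{\lambda z}|\,w\Big),
\end{equation}
where $E_0$ is the identity. It satisfies
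$E_\lambda\circ c=\rho_\lambda(c)\circ E_\lambda$, and pulls the Euclidean
conformal class back to that of
\begin{equation}\label{glam}
|dz|^2+|dw+w\Re(\lambda\,dz)|^2 .
\end{equation}

\begin{lem}\label{dev}
For small $|\lambda|$, there are local diffeomorphisms
$F_\lambda:\tilde K\to S^4$, depending smoothly on $\lambda$, such that
\begin{itemize}
\item $F_0$ is the inclusion, and
$F_\lambda\circ\rho_0(\gamma)=\rho_\lambda(\gamma)\circ F_\lambda$ for all
$\gamma\in G$;
\item $F_\lambda=E_\lambda$ on $\{2\leq r\leq4\}$;
\item $F_\lambda$ is a M\"obius transformation on a fixed neighborhood of each
point with non-trivial stabilizer.
\end{itemize}
\end{lem}

\begin{proof}
We seek $F_\lambda(x)=A_\lambda(x)\cdot x$, where $A_\lambda$ is a
matrix-valued function with $A_0=I$ and
$$A_\lambda(\gamma x)=\rho_\lambda(\gamma)A_\lambda(x)\rho_0(\gamma)^{-1}.$$
This condition is linear in $A_\lambda$. On $\{r>1\}$, a solution for the
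group $\langle c\rangle$ is $\exp(z\,\Xi_\lambda)\exp(-z\,\Xi_0)$. Near a
point with stabilizer $\Gamma$, possibly trivial, a solution for $\Gamma$ is
the constant
$|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\rho_\lambda(\gamma)\rho_0(\gamma)^{-1}$.
Extend these equivariantly, and combine them by a partition of unity on $K$
which uses only the first on the collar, and only one of the others near each
singular point. Since $K$ is compact, $A_\lambda$ is invertible and
$F_\lambda$ is a local diffeomorphism once $|\lambda|$ is small.
\end{proof}

Pulling back by $F_\lambda$ gives $K$ a flat conformal structure. It is
independent of $\lambda$ near the singular points, and is given by
(\ref{glam}) on the collar.

\subsection{Filling the Cusp}\label{fill}

Fix $T>8$ so large that Lemma \ref{dev} applies whenever
$|\lambda|\leq2\pi/T$. From now on, take
$$\lambda=\frac{2\pi i}{t+iT},\qquad t\geq0 .$$
Then $\Re\lambda>0$, and $\rho_\lambda(c)$ is a Euclidean similarity with
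center $-1/\lambda$ and ratio $|e^\lambda|>1$. So
$$P_t=\big(\HH-\{-1/\lambda\}\big)/\langle\rho_\lambda(c)\rangle$$
is a compact conformally flat Hopf manifold. By (\ref{E}), the map $E_\lambda$
is a covering of $\{z\neq-1/\lambda\}$, with deck group generated by
$z\mapsto z+t+iT$. It therefore identifies
$$
Q_t=\CC^2\big/\big\langle\,(z,w)\mapsto(z+1,-iw),\ \
(z,w)\mapsto(z+t+iT,w)\,\big\rangle ,
$$
equipped with (\ref{glam}), conformally with an open subset of $P_t$. Because
$T>8$, the \emph{tube} $\{r\leq4\}/\langle c\rangle\approx S^1\times B^3$
embeds in $Q_t$. Remove the part $r<2$ of this tube from $P_t$, and attach
$K$ along the collar:
$$V_t=K\cup\big(P_t-\{r<2\}\big).$$
This is a compact conformally flat orbifold, which we orient by $\HH$. Its
transition maps lie in $\rho_\lambda(G)$. The $V_t$ form a smooth family, and
Ehresmann's theorem identifies them all with one smooth orbifold $V$, by maps
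which are the identity on $K$.

\begin{lem}\label{topV}
$V\approx(S^4/\ZZ_2)\#(S^4/\ZZ_4)$, where the groups are generated by
$x\mapsto-x$ and $x\mapsto jx$.
\end{lem}

\begin{proof}
Take $t=0$, so that $\lambda$ is real. Then $P_0$ is the mapping torus of a
rotation of $S^3$, and the tube is a tubular neighborhood of the circle traced
out by a fixed point. Its complement is thus $S^1\times B^3$. By
Laudenbach--Po\'enaru \cite{LP}, every diffeomorphism of $S^1\times S^2$
extends over $S^1\times B^3$, so the attaching map is immaterial.

Now $K$ is an $S^2$-bundle over a disk with cone points of orders $2$ and $4$.
Hence $V$ is the boundary of the associated $B^3$-bundle. An arc separating
the cone points exhibits this bundle as a boundary connected sum of the spaces
$(B^2\times B^3)/\ZZ_m$, $m=2,4$, where a generator rotates each factor
through $\pm2\pi/m$. Their boundaries are the stated quotients of $S^4$.
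\end{proof}

\subsection{The Change of Sign}

\begin{prop}\label{pos}
$V_0$ has positive type.
\end{prop}

\begin{proof}
For real $\lambda$, the group $\rho_\lambda(G)\subset U(1)\cdot SL(2,\RR)$
preserves the circle $\RR\cup\{\infty\}$ and the metric $h_0$ on its
complement. Let $Z\subset V_0$ be the closed set which the charts send to this
circle. It is non-empty, since it contains the points of $Q_0$ with
$\Im z=T/2$ and $w=0$.

Choose a metric $h$ in the conformal class whose scalar curvature is
everywhere positive, everywhere zero, or everywhere negative. Then $h_0$ pulls
back to a scalar-flat metric $v^2h$ on $V_0-Z$, and $v\to\infty$ along $Z$.
In particular, $v$ attains a minimum. If $s_h\leq0$, then
$6\Delta v=-s_hv\geq0$, and the strong minimum principle makes $v$ constant on
a component of $V_0-Z$. This is impossible, so $s_h>0$.
\end{proof}

\begin{prop}\label{neg}
$V_t$ has negative type for all sufficiently large $t\in4\ZZ$.
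\end{prop}

\begin{proof}
Since $c^4$ is the translation $z\mapsto z+4$, we have $Q_t=Q_0$ for these
values of $t$. Each such $V_t$ therefore contains the same open subset
$$V_\infty=K\cup\big(Q_0-\{r<2\}\big).$$
As $t\to\infty$, we have $\lambda\to0$. By Lemma \ref{dev} and (\ref{glam}),
the conformal structures converge smoothly on compact subsets of $V_\infty$ to
the structure given by $h_0$ on $K$ and by $|dx|^2$ on $Q_0$. It thus suffices
to find a metric $h$ in this limiting class, and a compactly supported $u$,
with $\mathcal E_h(u)<0$.

Let $\Phi$ be a smooth convex positive function on $[0,\infty)$ which is
constant on $[0,\frac14]$ and equals the identity on $[\frac12,\infty)$. Set
$$
h=\begin{cases}
\Phi(1/r)^2|dx|^2&\text{on the collar},\\
h_0&\text{on the rest of }K,\\
\Phi(0)^2|dx|^2&\text{outside }K.
\end{cases}
$$
This metric is smooth, and scalar-flat off the collar. Since $1/r$ is harmonic
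for $|dx|^2$, its scalar curvature on the collar is
$$s=-6\,\Phi(1/r)^{-3}\,\Phi''(1/r)\,r^{-4}.$$
This is non-positive and not identically zero, so $\int s\,d\mu_h<0$.

For $R>4$, let $u=1$ on $K$ and wherever $|w|\leq R$. Elsewhere, let
$$u=\max\Big(0,\ 2-\frac{\log|w|}{\log R}\Big).$$
As $Q_0$ is a flat $\CC$-bundle over a compact torus, the Lipschitz function
$u$ has compact support, and
$$\mathcal E_h(u)=\int s\,d\mu_h+O(1/\log R).$$
This is negative when $R$ is large.
\end{proof}

Fix $t_*>0$ for which $V_{t_*}$ has negative type. Henceforth
$t\in[0,t_*]$.

\section{Ricci-Flat Caps}

\subsection{Three ALE Spaces}\label{ale}

Left multiplication by $i$ makes $\HH$ into $\CC^2$, and right multiplication
by unit quaternions is then the action of $SU(2)$. Let $Y_2$ and $Y_4$ be the
minimal resolutions of $\HH/\{\pm1\}$ and $\HH/\langle j\rangle$, with the
groups acting on the right. Both carry Ricci-flat K\"ahler metrics, in
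particular ASD metrics, which are asymptotically locally Euclidean (ALE):
$$\partial^m\big(g-|dx|^2\big)=O(|x|^{-4-m})\qquad\text{for all }m\geq0.$$
These are the Eguchi--Hanson and Gibbons--Hawking metrics \cite{EH,GH}; for
this form of the statement, see \cite[Theorem 3.3]{joyale}.

The Eguchi--Hanson metric has a K\"ahler potential depending only on $|x|$. So
\emph{left} multiplication by $j$, namely $(z,w)\mapsto(-\bar w,\bar z)$,
induces an orientation-preserving isometric involution of $Y_2$. It is the
antipodal map on the exceptional sphere, and has no fixed points elsewhere.
The quotient $Y_4'$ is a Ricci-flat ASD manifold, asymptotic to
$\langle j\rangle\backslash\HH$. It is a plane bundle over $\mathbb{RP}^2$.

Consider $S^4/\ZZ_4$, with generator $x\mapsto jx$. The action is on the left
at $0$, and on the right in the oriented chart $x\mapsto x^{-1}$ at $\infty$.
Replacing neighborhoods of the two singular points by $Y_4'$ and $Y_4$ gives
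a closed manifold, and likewise for $S^4/\ZZ_2$. These manifolds are
$$N_4=Y_4'\cup Y_4\qquad\text{and}\qquad N_2=Y_2\cup Y_2 ,$$
where each half is truncated at $|x|=1$, and the halves are joined by
$x\mapsto x^{-1}$.

\begin{lem}\label{topN}
$N_2\approx2\bCP$ and $N_4\approx3\bCP$, as smooth oriented manifolds.
\end{lem}

\begin{proof}
We use standard handle calculus \cite{GS}. The first half is a disk bundle
over $S^2$ or $\mathbb{RP}^2$. Its restriction to a small disk in the base is
a $2$-handle, attached to the second half along the boundary of a fiber. What
remains is $B^4$ in the case of $N_2$. In the case of $N_4$ it is an
orientable disk bundle over a M\"obius band, that is, $S^1\times B^3$.

We may take the attaching circle to be the image of the unit circle in
$\CC\subset\HH$. In the second half, this bounds a disk in the proper
transform of the line $\CC$. For $Y_2$, the disk meets the exceptional
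$(-2)$-sphere once, transversely. The space $Y_4$ is obtained from $Y_2$ by
dividing by right multiplication by $j$, and resolving the two singular
points which come from its eigenlines. This produces a chain of three
$(-2)$-spheres. Since $\CC$ is not an eigenline, our disk meets the chain
once, transversely, in the middle sphere. In both cases, then, the $2$-handle
adds one sphere to the plumbing, of some self-intersection $n$.

For $N_2$, the plumbing has boundary $S^3$, so its determinant $-2n-1$ is
$\pm1$. The two exceptional spheres span $H_2(N_2,\mathbb Q)$, so the
intersection form is negative definite, and $n=-1$. Two blow-downs reduce the
plumbing to $B^4$. Hence $N_2\approx2\bCP$.

For $N_4$, the plumbing has boundary $S^1\times S^2$, so its determinant
$-4n-4$ vanishes, and again $n=-1$. Three blow-downs of $(-1)$-spheres,
beginning with the new one, give in turn the chains
$$(-2,-1,-2),\qquad(-1,-1),\qquad(0).$$
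So the plumbing is $(S^2\times B^2)\#3\bCP$. Attaching $S^1\times B^3$ gives
$3\bCP$, by \cite{LP}.
\end{proof}

\subsection{Cylindrical Ends}\label{pieces}

Fix $k\geq5$. Choose $k-5$ regular points of $V$ in the region where the
conformal structure is independent of $t$. By a \emph{piece}, we mean one of
the following ASD manifolds:
\begin{itemize}
\item the complement $X_t$ in $V_t$ of these points and the four singular
points;
\item a \emph{cap}: $Y_2$, $Y_4$, $Y_4'$, or $\bCP$ minus a point, the last
with the Fubini--Study metric;
\item a cylinder $\RR\times S^3/\Gamma$, with $\Gamma$ finite and acting
freely.
\end{itemize}
Rescale the metrics of the first two kinds conformally: by $d^{-2}$ near a
puncture, where $d$ is the distance to it, and by $|x|^{-2}$ on an ALE end.
With $y=-\log d$ or $y=\log|x|$, the metric on each end then converges, with
all derivatives, to the cylinder metric $dy^2+g_{S^3/\Gamma}$ as $y\to\infty$.
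On $X_t$ we choose the rescaled metrics to be smooth in $t$, and exactly
cylindrical and independent of $t$ on the ends. Pieces will carry these
rescaled metrics unless we say otherwise.

\subsection{Vanishing of the Obstructions}\label{vanish}

At an ASD metric $g$, the linearization of $W_+$ is a conformally invariant
operator
$$D:C^\infty(\odot^2_0T^*)\to C^\infty(\odot^2_0\Lambda^+),$$
which annihilates the trace-free part of any Lie derivative of $g$. Up to a
constant factor, its adjoint is
$$
(D^*\varphi)_{ac}=\big(\nabla^b\nabla^d+\tfrac12\mathrm{Ric}^{bd}\big)
\varphi_{abcd}.
$$
This has injective symbol, so $DD^*$ is elliptic. If $\varphi$ is viewed as a
tensor ${\varphi^a}_{bcd}$, the equation $D^*\varphi=0$ is conformally
invariant, and $|\varphi|_{u^2g}=u^{-2}|\varphi|_g$.

We quote the following result of Eastwood and Singer, which is proved by a
Mayer--Vietoris argument in \cite[Theorem 8.2]{L04}:
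\begin{quote}
\emph{For every locally conformally flat metric on a connected sum of copies
of $S^1\times S^3$, the operator $D$ is surjective; equivalently,
$\ker D^*=0$.}
\end{quote}
The Bochner argument below is also classical; see \cite{hitchin} and
\cite[\S8]{KS}.

\begin{prop}\label{van}
On any piece, a bounded solution of $D^*\varphi=0$ vanishes.
\end{prop}

\begin{proof}
Elliptic estimates bound all derivatives of $\varphi$. Return now to the
metrics before rescaling, and regard $\RR\times S^3$ as the round $S^4$ with
two punctures. Then $|\varphi|=O(d^{-2})$ at a puncture. On an ALE end,
$|\varphi|=O(|x|^{-2})$ and $|\nabla\varphi|=O(|x|^{-3})$.

\smallskip\noindent\emph{Punctures are removable.}
Work in a uniformizing ball, and let $h$ be a compactly supported test
section. Subtracting the trace-free Lie derivative of $g$ along a compactly
supported vector field, we can arrange that $h$ vanishes at the puncture,
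without changing $Dh$. Let $\chi_\varepsilon$ be a standard cut-off, equal to
$1$ near the puncture and supported in $d\leq\varepsilon$. Then
$|D(\chi_\varepsilon h)|=O(\varepsilon^{-1})$, and
$$
\int\langle\varphi,Dh\rangle=\int\langle\varphi,D(\chi_\varepsilon h)\rangle
=O\Big(\varepsilon^{-1}\int_{d\leq\varepsilon}d^{-2}\Big)=O(\varepsilon).
$$
So $D^*\varphi=0$ weakly across the puncture, and $\varphi$ extends smoothly.

\smallskip\noindent\emph{The orbifolds $V_t$.}
Take a homomorphism $\ZZ_2*\ZZ_4\to\ZZ_4$ which is injective on each factor.
By Lemma \ref{topV}, the corresponding cover of $V$ consists of three
$4$-spheres joined by four necks, so it is
$(S^1\times S^3)\#(S^1\times S^3)$. The lift of $\varphi$ vanishes by the
theorem just quoted.

\smallskip\noindent\emph{The Einstein spaces.}
It remains to treat $S^4$, $\bCP$ and the ALE spaces, all of which are ASD and
Einstein with $s\geq0$. Let $\mathbb S_\pm$ be the local spin bundles, so
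that $\varphi$ is a section of $\odot^4\mathbb S_+$. The Einstein condition
says that $\mathbb S_-$ has anti-self-dual curvature. Since also $W_+=0$, the
Lichnerowicz formula for the twisted Dirac operator
$\delta:\psi_{AB\cdots}\mapsto\nabla^A_{A'}\psi_{AB\cdots}$, on either
$\odot^m\mathbb S_+$ or $\odot^m\mathbb S_+\otimes\mathbb S_-$, reads
$$\delta^*\delta=\nabla^*\nabla+\frac{m+2}{12}\,s$$
for the usual normalization. If $\delta\psi=0$, it follows that
$\Delta|\psi|^2\leq-\frac{m+2}{6}s|\psi|^2$. By the maximum principle, $\psi$
then vanishes in the two compact cases, and also in the ALE cases if it tends
to zero at infinity.

Now consider
$\delta\delta\varphi=\nabla^A_{A'}\nabla^B_{B'}\varphi_{ABCD}$. Its part
symmetric in $A'B'$ is a constant multiple of $D^*\varphi$, because the metric
is Einstein. Its skew part is a contraction of $W_+$ with $\varphi$. Both
vanish. Applying the preceding paragraph to $\psi=\delta\varphi$, and then to
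$\psi=\varphi$, we obtain $\varphi=0$.
\end{proof}

\section{Gluing Along Long Necks}

Match the four singular points of $V$ with $Y_2,Y_2,Y_4',Y_4$, and the other
$k-5$ punctures with copies of the punctured $\bCP$. For large $L$, cut off
every end at $y=L$. Use a fixed cut-off function on $L-2\leq y\leq L-1$ to
make the metrics of the caps exactly cylindrical near their boundaries. Then
attach the caps to $X_t$ by orientation-reversing isometries of the
boundaries, independent of $t$.

An equivariant germ of a diffeomorphism at a fixed point is equivariantly
isotopic to an orthogonal map. So we can choose these isometries to agree, up
to isotopy, with the identifications given by Lemma \ref{topV} and
\S\ref{ale}. By Lemma \ref{topN}, the resulting manifold is
$$M\approx N_2\#N_4\#(k-5)\bCP\approx k\bCP .$$
It carries metrics $g_{t,L}$, smooth in $t\in[0,t_*]$, with three evident
properties:
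\begin{enumerate}
\item[(i)] The injectivity radius is bounded below, and the curvature and each
of its derivatives are bounded, uniformly in $t$ and $L$.
\item[(ii)] $\|W_+(g_{t,L})\|_{C^{0,\alpha}}\to0$ as $L\to\infty$, uniformly
in $t$.
\item[(iii)] If $L_i\to\infty$, $t_i\to t$ and $p_i\in M$, a subsequence of
$(M,g_{t_i,L_i},p_i)$ converges smoothly, in the pointed sense, to $X_t$, to
a cap, or to a cylinder.
\end{enumerate}
Here $\alpha\in(0,1)$ is fixed, and all H\"older norms are the ordinary ones
of $g_{t,L}$.

\subsection{Solving the Equation}

\begin{prop}\label{glue}
For large $L$, there are smooth ASD metrics $\hat g_{t,L}$ on $M$, depending
smoothly on $t\in[0,t_*]$, such that
$\|\hat g_{t,L}-g_{t,L}\|_{C^{2,\alpha}}\to0$ as $L\to\infty$.
\end{prop}

\begin{proof}
Write $g=g_{t,L}$. For a small trace-free symmetric tensor $h$, let
$\mathcal W(h)$ be the orthogonal projection of $W_+(g+h)$ to
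$\odot^2_0\Lambda^+_g$. It vanishes exactly when $g+h$ is ASD. Let $D$ be the
derivative of $\mathcal W$ at $0$; for an ASD metric, this is the operator of
\S\ref{vanish}. Then $DD^*$ is self-adjoint and elliptic. We claim that, for
large $L$,
\begin{equation}\label{est}
\|\varphi\|_{C^{4,\alpha}}\leq C\|DD^*\varphi\|_{C^{0,\alpha}},
\end{equation}
with $C$ independent of $t$ and $L$.

By (i) and the Schauder estimates, it is enough to bound
$\|\varphi\|_{C^0}$. If this were impossible, there would be
$L_i\to\infty$, $t_i$ and $\varphi_i$ with
$\max|\varphi_i|=|\varphi_i(p_i)|=1$ and
$\|DD^*\varphi_i\|_{C^{0,\alpha}}\to0$. By (iii), a subsequence converges to
a non-zero solution of $DD^*\varphi=0$ on a piece, with $\varphi$ and its
derivatives bounded. Choose a cut-off $\chi$ which falls from $1$ to $0$
over $R\leq y\leq2R$ on each end, with $|\nabla^m\chi|=O(R^{-m})$. Then
$$|D^*(\chi^2\varphi)-\chi^2D^*\varphi|\leq C(\chi R^{-1}+R^{-2}),$$
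and the left side is supported in a set of volume $O(R)$. Since
$\int\langle D^*\varphi,D^*(\chi^2\varphi)\rangle=0$, the integral
$J=\int\chi^2|D^*\varphi|^2$ satisfies
$$J\leq C\big(R^{-1/2}J^{1/2}+R^{-1}\big).$$
Letting $R\to\infty$ gives $D^*\varphi=0$. This contradicts Proposition
\ref{van}, and proves (\ref{est}).

Thus $DD^*:C^{4,\alpha}\to C^{0,\alpha}$ is injective, hence invertible, and
its inverse is uniformly bounded. Write
$$\mathcal W(D^*\varphi)=W_+(g)+DD^*\varphi+\mathcal Q(\varphi).$$
By (i), on a fixed small ball in $C^{4,\alpha}$ we have
$$
\|\mathcal Q(\varphi)-\mathcal Q(\varphi')\|_{C^{0,\alpha}}\leq
C\big(\|\varphi\|_{C^{4,\alpha}}+\|\varphi'\|_{C^{4,\alpha}}\big)
\|\varphi-\varphi'\|_{C^{4,\alpha}} .
$$
By (ii) and the contraction principle, the equation
$\mathcal W(D^*\varphi)=0$ has a unique small solution when $L$ is large, and
$\|\varphi\|_{C^{4,\alpha}}\leq C\|W_+(g)\|_{C^{0,\alpha}}$. Its linearization
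there is close to $DD^*$, so is elliptic and invertible. Hence $\varphi$ is
smooth by elliptic regularity, and smooth in $t$ by the implicit function
theorem. Set $\hat g_{t,L}=g+D^*\varphi$.
\end{proof}

\subsection{The Signs at the Endpoints}

\begin{lem}\label{negM}
For large $L$, the metric $\hat g_{t_*,L}$ has negative type.
\end{lem}

\begin{proof}
Take a smooth function on $V_{t_*}$ with $\mathcal E<0$. Cutting it off within
distance $\varepsilon$ of the punctures changes $\mathcal E$ by
$O(\varepsilon^2)$. By conformal invariance, there is therefore a compactly
supported function on $X_{t_*}$ with $\mathcal E<0$. On its support,
$\hat g_{t_*,L}$ converges in $C^2$ to the metric of $X_{t_*}$. Extending the
function by zero gives the required test function on $M$.
\end{proof}

\begin{lem}\label{posM}
For large $L$, the metric $\hat g_{0,L}$ has positive type.
\end{lem}

\begin{proof}
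Suppose not. Then, for some $L_i\to\infty$, the lowest eigenvalues $\nu_i$ of
$6\Delta+s$ are non-positive. They are bounded below, since $s$ is. Normalize
the positive eigenfunctions so that $\max u_i=u_i(p_i)=1$. By (iii),
Proposition \ref{glue} and the Schauder estimates, a subsequence converges to
a function $u\not\equiv0$ with
$$0\leq u\leq1,\qquad(6\Delta+s)u\leq0,$$
on a piece $(X,g)$ which is $X_0$, a cap, or a cylinder.

Each of these pieces has a positive function $v$, tending to infinity on every
end, for which $v^2g$ is scalar-flat. On a cylinder, take $v=\cosh y$. On an
ALE cap, let $v^2g$ be the Ricci-flat metric. The remaining pieces are
obtained by puncturing $\bCP$ or $V_0$. Each of these has a metric $h$ with
$s>0$ in its conformal class, the latter by Proposition \ref{pos}. Let
$v^2g=\mathcal G^2h$, where $\mathcal G$ is the sum of the Green's functions
of $6\Delta_h+s_h$ with poles at the punctures. Then $\mathcal G$ is
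comparable to $d^{-2}$, so $v$ is comparable to $d^{-1}$.

With respect to $v^2g$, the function $u/v\geq0$ is subharmonic, and it tends
to zero on every end. The maximum principle gives $u\equiv0$, a
contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

Fix $L$ so large that Proposition \ref{glue} and Lemmas \ref{negM} and
\ref{posM} all apply. Then $\hat g_{t,L}$, $t\in[0,t_*]$, is a smooth path of
ASD metrics on $k\bCP$ which starts with positive type and ends with negative
type. This proves Theorem \ref{B}.

The lowest eigenvalue of $6\Delta+s$ is continuous along this path, so it
vanishes at some $t$. If $u$ is the corresponding positive eigenfunction, then
$u^2\hat g_{t,L}$ is scalar-flat and anti-self-dual. Together with the
theorems of Yau and of Rollin and Singer stated in the introduction, this
proves Theorem \ref{A}.

\end{document}
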